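\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathrm H}
\newcommand{\cS}{\mathcal S}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Random generation of a finite group]{Random generation of a finite group:\\ the sharp form of a theorem of Jaikin-Zapirain and Pyber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d(G)$ be the minimal number of generators of a finite group $G$, and let $\rho(G)$ be the degree of growth of the multiplicities of its nonabelian chief factors. Jaikin-Zapirain and Pyber proved that $\beta d(G)+\rho(G)$ random elements are likely to generate $G$, for some absolute constant $\beta$. We determine the optimal bound. The expected number of random elements needed to generate $G$ is at most $\max\{\gamma d(G),\,d(G)+\rho(G)\}+O(1)$, where $\gamma=3.24399\ldots$ is the P\'alfy--Wolf constant. Up to the additive constant, this is best possible for all values of the two parameters.
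\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite group and let $d(G)$ be its minimal number of generators. Suppose that elements of $G$ are drawn independently and uniformly at random. We write $e(G)$ for the expected number of draws needed to obtain a generating set, and $\nu(G)$ for the least number of draws which give a generating set with probability at least $1/\mathrm e$. These invariants arise in the analysis of randomized algorithms for groups and in the theory of positively finitely generated profinite groups.

For soluble groups they are bounded in terms of $d(G)$. Put $\lambda=24^{1/3}$ and define $\alpha$ and $\gamma$ by
$$9^\alpha=48\lambda,\qquad \gamma=\alpha+1=3.24399\ldots.$$
P\'alfy \cite{palfy} and Wolf \cite{wolf} proved that a soluble irreducible group of linear transformations of a finite vector space $V$ has order at most $|V|^\alpha/\lambda$. By the work of Mann \cite{mann}, this leads to the bound $\gamma d(G)+O(1)$ for soluble $G$, and Lucchini, Menegazzo and Morigi \cite{lmm} showed that the coefficient $\gamma$ cannot be lowered. For arbitrary groups a second parameter is needed. Lubotzky \cite{lub} and Detomi and Lucchini \cite{dl} gave bounds involving the order or the chief length of $G$. Borovik, Pyber and Shalev \cite{bps} treated groups with restricted sections, and Harper and Quick \cite{hq} have recently studied groups with few chief series.

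A parameter that works for all groups was found by Jaikin-Zapirain and Pyber \cite{jp}. For a nonabelian simple group $S$, let $l(S)$ be the smallest index of a proper subgroup, and put $l(S^t)=l(S)^t$. Let $\rk_A(G)$ be the number of factors isomorphic to $A$ in a chief series of $G$, and set
$$\rho(G)=\max_A\frac{\log \rk_A(G)}{\log l(A)},$$
where $A$ runs over the nonabelian chief factors of $G$; if $G$ is soluble, $\rho(G)=0$. The main theorem of \cite{jp} says that there are positive absolute constants $\beta_0$ and $\beta$ such that
\begin{equation}\label{jpbound}
\beta_0\,(d(G)+\rho(G))\leq \nu(G)\leq \beta\, d(G)+\rho(G).
\end{equation}
The proof relies on an enumeration of linear and permutation groups with a given number of generators, and the resulting constant $\beta$ is large. Its size is examined by Ballester-Bolinches, Esteban-Romero and Jim\'enez-Seral \cite{bej}, who also give alternative bounds involving the abelian chief factors. This leaves open the problem of finding the true coefficient of $d(G)$ in (\ref{jpbound}), and more generally the largest value of $\nu(G)$ compatible with given bounds on $d(G)$ and $\rho(G)$. We solve this problem up to an additive constant.

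\begin{thm}\label{main}
There is an absolute constant $c_1$ with the following properties.
\begin{enumerate}
\item For every finite group $G$, both $e(G)$ and $\nu(G)$ are at most
$$\max\{\gamma\, d(G),\ d(G)+\rho(G)\}+c_1.$$
\item For every integer $d\geq2$ and every real number $\rho\geq0$, there is a finite group $G$ with $d(G)\leq d$ and $\rho(G)\leq\rho$ for which both $e(G)$ and $\nu(G)$ are at least $\max\{\gamma d,\ d+\rho\}-c_1$.
\end{enumerate}
\end{thm}

So the soluble bound $\gamma d(G)+O(1)$ remains valid as long as $\rho(G)\leq\alpha d(G)$, however large the composition factors are. Since $5^\alpha>37$, this applies whenever no nonabelian chief factor occurs more than $37^{d(G)}$ times. By passing to finite quotients, the bound in (1) extends to profinite groups. We do not compute $c_1$.

Let $m_n(G)$ be the number of maximal subgroups of index $n$ in $G$, and let $r_n(G)$ be the number of isomorphism classes of irreducible $G$-modules of order $n$. The first part of Theorem \ref{main} follows from the next result.

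\begin{thm}\label{count}
There is an absolute constant $c_2$ such that, for every finite group $G$ generated by $d$ elements and every $n\geq2$,
$$r_n(G)\leq n^{\max\{\alpha d,\,\rho(G)\}+c_2},\qquad
m_n(G)\leq n^{d+\max\{\alpha d,\,\rho(G)\}+c_2}.$$
\end{thm}

As in \cite{mann} and \cite{jp}, maximal subgroups of affine type are counted by means of modules and derivations, and as in \cite{jp} the modules are controlled through nonabelian chief factors. To a module $V$ we attach an integer $\pi(V)$, which measures the socle of $G/C_G(V)$ modulo its soluble radical. For $\pi(V)=x$ there are at most about $x^{\rho(G)}$ choices for the quotient by the radical. The main point is that, once this quotient is fixed, at most about $(n/x)^{\alpha d}$ modules of order $n$ remain. This comes from a weighted count (Proposition \ref{weighted}), whose induction is modelled on the one used by P\'alfy and Wolf for group orders. The enumeration theorems of \cite{jp} are not used, so we also obtain a new proof of the upper bound in (\ref{jpbound}).

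We need the following consequences of the classification of the finite simple groups. Here $S$ is a nonabelian simple group, and $a$ and $b$ are absolute constants.
\begin{enumerate}
\item[(C1)] $l(S)^2\leq|S|$ (Lev \cite{lev}).
\item[(C2)] $\Out S$ is soluble, and both $\Out S$ and the Schur multiplier of $S$ have order $O(\log|S|)$. At most $x^a$ isomorphism types of groups $S^t$ satisfy $l(S^t)=x$. These facts can be read from the tables in \cite[Chapter 5]{kl}.
\item[(C3)] A completely reducible subgroup of $\GL(k,p)$ has at most $p^{10k}$ conjugacy classes (Liebeck and Pyber \cite{lp}).
\item[(C4)] A finite group has at most $n^b$ core-free maximal subgroups of index $n$ (Liebeck, Pyber and Shalev \cite{lps}).
\end{enumerate}

Logarithms are to base $2$, and all implied constants are absolute. For $n\geq2$ we put $\vartheta=\vartheta(n)=1+\log\log n$. We shall often use the fact that $2^{O(\vartheta^6)}\leq n^{O(1)}$, and that $|\GL(V)|\leq n^{\log n}$ if $|V|=n$.

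\section{Nonabelian chief factors}

Let $H$ be a finite group, with soluble radical $\Rad(H)$, and let $H^{(\infty)}$ be the last term of its derived series. The socle of $H/\Rad(H)$ is a direct product $S_1\times\dots\times S_t$ of nonabelian simple groups. We define
$$\pi(H)=l(S_1)\cdots l(S_t),\qquad \mu(H)=\max\{\lambda,\pi(H)^\alpha\}.$$
Thus $\pi(H)=1$ if $H$ is soluble and $\pi(H)\geq5$ otherwise. If $V$ is a $G$-module, then $\pi(V)$ and $\mu(V)$ denote the values at $G/C_G(V)$.

Let $\cS(H)$ be the set of perfect subnormal subgroups $P$ of $H$ such that $P/\Rad(P)$ is simple. For such a subgroup, put $l(P)=l(P/\Rad(P))$. The following properties are standard.

\begin{lemma}\label{heads}
Let $H$ be a finite group and $R=\Rad(H)$.
\begin{enumerate}
\item The map $P\mapsto PR/R$ is a bijection from $\cS(H)$ to $\{S_1,\dots,S_t\}$. In particular $\pi(H)=\prod_{P\in\cS(H)}l(P)$. The members of $\cS(H)$ normalize each other.
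\item An epimorphism $\phi:H\to H_1$ maps the members of $\cS(H)$ not contained in $\ker\phi$ injectively into $\cS(H_1)$, preserving $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\in\cS(H)$, then $\Rad(P)$ is soluble and subnormal, so it lies in $R$. Hence $PR/R$ is a subnormal simple subgroup of $H/R$, that is, one of the $S_i$. The factors of a subnormal series from $P$ to $PR$ are soluble, so $P=(PR)^{(\infty)}$. Conversely, if $X/R=S_i$, then $X^{(\infty)}$ belongs to $\cS(H)$, maps onto $S_i$, and is normal in the preimage of the socle. This proves (1).

If $\phi(P)\neq1$, then $\phi(P)$ is perfect, hence insoluble, and so $P\cap\ker\phi\leq\Rad(P)$. Thus $\phi(P)\in\cS(H_1)$ and $l(\phi(P))=l(P)$. Distinct members $P_1,P_2$ of $\cS(H)$ satisfy $[P_1,P_2]\leq R$. If they have the same image, this image is both perfect and soluble, hence trivial.
\end{proof}

\begin{lemma}\label{degree}
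If a direct product $X$ of nonabelian simple groups acts faithfully and transitively on $m$ points, then $\pi(X)\leq m$.
\end{lemma}

\begin{proof}
We use induction on $m$. Suppose that some simple factor has $m_1>1$ orbits. Write $X=X_0\times X_1$, where $X_0$ is the kernel of the action on the set of these orbits. Then $X_1$ is faithful and transitive on that set. Moreover $X_0$ is transitive on each of the orbits, and it is faithful there, because every normal subgroup of $X_0$ is normal in $X$. Hence $\pi(X)=\pi(X_0)\pi(X_1)\leq(m/m_1)m_1$.

Now suppose that every simple factor is transitive. The centralizer of a transitive group is semiregular, so either there is at most one factor, or there are two, both of order $m$. The first case is clear and the second follows from (C1).
\end{proof}

A positive integer $x$ has at most $x^2$ ordered factorizations into integers greater than $1$. This follows by induction from $\sum_{u\geq2}u^{-2}<1$.

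\begin{lemma}\label{tops}
Let $G$ be a finite group and $x$ a positive integer. At most $x^{\rho(G)+a+2}$ normal subgroups $N$ of $G$ satisfy $\Rad(G/N)=1$ and $\pi(G/N)=x$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_h$ be the minimal normal subgroups of $G/N$. Then $N=\bigcap_iC_G(A_i)$, and the integers $x_i=l(A_i)$ form a factorization of $x$. Each $A_i$ is $G$-isomorphic to a factor of a fixed chief series of $G$. By (C2) and the definition of $\rho(G)$, there are therefore at most $x_i^{a+\rho(G)}$ possibilities for $C_G(A_i)$ once $x_i$ is given. Now multiply these bounds and sum over the factorizations.
\end{proof}

Let us check that our notation agrees with that of \cite{jp}. There $l(A)$ is the least degree of a faithful transitive action of $A=S^t$, which equals $l(S)^t$ by Lemma \ref{degree}. Also, $\rk_A(G)$ is there the largest number of chief factors isomorphic to $A$ whose direct product is a normal section of $G$. To compare the definitions, let $C_1,\dots,C_r$ be the centralizers of the factors isomorphic to $A$ in a chief series. Put $I_i/C_i=\soc(G/C_i)$, $I=\bigcap_iI_i$ and $C=\bigcap_iC_i$. The group $G/I_i$ embeds in $\Out S\wr\Sym(t)$, and $|S|^t$ does not divide $t!$, so no chief factor of $G/I$ is isomorphic to $A$. No such factor lies below $C$ either, since it would be centralized by $C$. Finally $I/C$ is a subdirect product of copies of $S$, hence a direct product of minimal normal subgroups of $G/C$. Exactly $r$ of these are isomorphic to $A$, as required.

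\section{Primitive modules}\label{secprim}

An irreducible $\FF_pG$-module $V$ is primitive if it is not induced from a proper subgroup. Throughout this section $V$ is a primitive module of order $n$ for a finite group $G$, and $H$ is the image of $G$ in $\GL(V)$. By Clifford's theorem, every normal subgroup of $H$ acts homogeneously.

Choose a maximal abelian normal subgroup $Z$ of $H$. It spans a subfield $F$ of $\End(V)$, of order $q=p^f$ say. The group $H$ acts $F$-semilinearly, and we obtain a homomorphism $\theta:G\to\Aut F$. Put $C=C_H(Z)$, let $Q$ be the Fitting subgroup of $C$, and set $U=Q/Z$. Let $L$ be the product of the components of $C$, and let $t$ be their number. Recall that $QL$ contains its centralizer in $C$, and that a component either lies in a given subnormal subgroup or centralizes it \cite[Section 6.5]{ks}. The next lemma is mostly the classical structure theory of primitive linear groups.

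\begin{lemma}\label{structure}
With this notation, the following hold.
\begin{enumerate}
\item $U$ is a direct sum of irreducible $G$-modules $U_i$. The order of each $U_i$ is an even power of a prime dividing $q-1$. We write $|U|=s^2$.
\item $V\cong F^s\otimes_FF^j$ for some $j$, in such a way that the $F$-span of $Q$ is $\End_F(F^s)\otimes1$. In particular $n=q^{sj}$.
\item $Q$ consists of the elements of $C$ that centralize $U$ and $L/Z(L)$.
\item $2^t\leq j$ and $\pi(L)\leq y$, where $y=(q^j-1)/(q-1)$.
\item $\pi(V)\leq y\prod_i\pi(U_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the maximality of $Z$, every abelian normal subgroup of $H$ contained in $C$ lies in $Z$. Hence $Z(Q)=Z$. Also $Q$ has class at most $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. So commutation gives a nondegenerate alternating form on $U$, with values in the cyclic group $Z\leq F^\times$. If $U_0$ is a submodule, the preimage of $U_0\cap U_0^\perp$ is abelian and normal in $H$. Thus $U_0$ is nondegenerate and $U=U_0\oplus U_0^\perp$, which gives (1).

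(2) The $F$-span of $Q$ is a quotient of a twisted group algebra of $U$ over $F$. That algebra is semisimple because $p\nmid|U|$, and its centre is $F$ because the form is nondegenerate. It is therefore the full matrix algebra of degree $s$ over $F$, and (2) follows.

(3) Clearly $Q$ centralizes $U$ and $L$. Let $h\in C$ centralize $U$ and $L/Z(L)$. Since $L$ is perfect, $h$ centralizes $L$. Commutation with $h$ defines an element of $\Hom(U,Z)$, and by nondegeneracy this coincides with commutation with some $h_0\in Q$. Then $hh_0^{-1}$ centralizes $QL$, so it lies in $Z(QL)\leq Q$.

(4) Since $L$ centralizes $Q$, it acts faithfully on the factor $F^j$. As $ZL$ is homogeneous on $V$, an irreducible $FL$-submodule $V_0$ of $F^j$ is faithful. Over the algebraic closure of $F$, the irreducible constituents of $V_0$ are Galois conjugate, hence faithful. Each is a tensor product of $t$ modules of dimension at least $2$, so $2^t\leq j$.

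An orbit of $L$ on the one-dimensional subspaces of $V_0$ spans $V_0$. The kernel of the action on this orbit is thus an abelian normal subgroup of $L$. It contains $Z(L)\leq Z$, so it equals $Z(L)$. Lemma \ref{degree} now gives $\pi(L)\leq y$.

(5) Let $P\in\cS(H)$. Then $P\leq C$, because $H/C$ is cyclic. Suppose that $P$ centralizes $U$. Then $[Q,P,P]=1$, so $[Q,P]=1$ by the three subgroups lemma. Since $P$ cannot centralize $QL$, it contains a component of $C$, and by Lemma \ref{heads}(1) it equals that component. Every other member of $\cS(H)$ acts nontrivially on some $U_i$. Now apply (4) and Lemma \ref{heads}(2).
\end{proof}

We fix one choice of $Z$ for each $V$, and call $(q,s,j,U)$ the type of $V$. Here $U$ is taken up to $G$-isomorphism. To count the modules of a given type, we need a crude cohomological estimate.

\begin{lemma}\label{htwo}
If $Y$ is a finite group and $M$ is a $Y$-module whose underlying group is finite and cyclic, then $\log|\HH^2(Y,M)|\leq(\log|Y|)^3$.
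\end{lemma}

\begin{proof}
Let $Y_r$ be a Sylow $r$-subgroup of $Y$, of order $r^h$. The $r$-primary part of $\HH^2(Y,M)$ embeds in $\HH^2(Y_r,M)$. A power-commutator presentation of $Y_r$ has at most $h^2$ relations, so $\HH^2(Y_r,M)$ is a section of $M^{h^2}$. It is annihilated by $r^h$, so its order is at most $|Y_r|^{h^2}$. Multiply over the primes $r$.
\end{proof}

\begin{prop}\label{primitive}
Suppose that $G$ is generated by $d$ elements and has fewer than $\Lambda$ nonabelian composition factors, where $\Lambda$ is an integer. The number of primitive $G$-modules of order $n$ and of a given type $(q,s,j,U)$ is at most
$$n^{O(1)}\,\Lambda^{\log j}\,\big(f(q-1)s^2\big)^d.$$
\end{prop}

\begin{proof}
Identify $F$ with a fixed field of order $q$. There are at most $f^d$ choices for $\theta$. The subgroup $D=C_G(L/Z(L))$ is an intersection of at most $t\leq\log j$ centralizers of nonabelian chief factors, so there are at most $\Lambda^{\log j}$ choices for $D$. Fix $\theta$ and $D$. By Lemma \ref{structure}(3), the preimage of $Q$ in $G$ is $G_0=\ker\theta\cap C_G(U)\cap D$. Hence $\bar G=G/G_0\cong H/Q$ is now fixed as well.

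Identify $V$ with $F^s\otimes F^j$. The group $H$ normalizes $\End_F(F^s)\otimes1$ and its centralizer $1\otimes\End_F(F^j)$. By the Skolem--Noether theorem, each $g\in G$ acts as a tensor product of two $\theta(g)$-semilinear maps. This gives homomorphisms
$$\phi_1:G\to\mathrm{P\Gamma L}(s,F),\qquad \phi_2:\bar G\to\mathrm{P\Gamma L}(j,F).$$
Together they determine the action of each generator of $G$ up to a scalar, so a given pair arises from at most $(q-1)^d$ modules. By changing bases, we may conjugate $\phi_1$ and $\phi_2$ independently by elements of $\PGL(s,F)$ and $\PGL(j,F)$. It remains to show that, up to such conjugation, there are at most $n^{O(1)}s^{2d}$ choices for $\phi_1$ and at most $n^{O(1)}$ choices for $\phi_2$.

The action of $Q$ on $F^s$ gives an embedding $\iota:U\to\PGL(s,F)$, and conjugation by $\phi_1(g)$ induces on $\iota(U)$ the prescribed action of $g$ on $U$. The twisted group algebra associated with $\iota$ has only one irreducible module. Hence $\iota$ is determined up to conjugacy by its class in $\HH^2(U,F^\times)$. As $s\leq\log n$, Lemma \ref{htwo} leaves at most $2^{O(\vartheta^3)}$ choices for $\iota$. Once $\iota$ is fixed, $\phi_1(g)$ is determined modulo the centralizer of $\iota(U)$ in $\PGL(s,F)$. The matrices representing $\iota(U)$ span $\End_F(F^s)$, so taking commutators embeds this centralizer in $\Hom(U,F^\times)$. Its order is thus at most $s^2$, and the bound for $\phi_1$ follows.

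Next we estimate $\HH^2(\bar G,F^\times)$, where $\bar G$ acts through $\theta$. The group $\bar G$ has a normal subgroup $\bar L\cong L/Z(L)=S_1\times\dots\times S_t$. By Lemma \ref{structure}(3), the quotient $Y=\bar G/\bar L$ satisfies
$$|Y|\leq f\,|\Aut U|\;t!\prod_{i}|\Out S_i|.$$
We have $f\leq\log n$, $|U|\leq(\log n)^2$, $t\leq\log\log n$ and $\log|S_i|\leq(\log n)^2$. By (C2), both $Y$ and the Schur multiplier of $\bar L$ have order at most $2^{O(\vartheta^2)}$. Since $\bar L$ is perfect and acts trivially on $F^\times$, we have $\HH^1(\bar L,F^\times)=0$, and $|\HH^2(\bar L,F^\times)|$ is at most the order of the multiplier. The inflation--restriction sequence and Lemma \ref{htwo} give
$$|\HH^2(\bar G,F^\times)|\leq|\HH^2(Y,F^\times)|\,|\HH^2(\bar L,F^\times)|\leq2^{O(\vartheta^6)}.$$

Pulling back $\mathrm{\Gamma L}(j,F)$ along $\phi_2$, we obtain an extension $1\to F^\times\to X\to\bar G\to1$ and an action of $X$ on $F^j$. The $\FF_pX$-module $F^j$ is irreducible, since a submodule $V_1$ is an $F$-subspace and $F^s\otimes V_1$ is then $G$-invariant. The class of the extension and the isomorphism class of this module determine $\phi_2$ up to conjugacy. We have just seen that there are at most $n^{O(1)}$ extension classes. By (C3), $H$ has at most $n^{10}$ conjugacy classes, hence so does $\bar G$. Thus $X$ has at most $(q-1)n^{10}$ conjugacy classes, and at most that many irreducible modules over $\FF_p$. This proves the bound for $\phi_2$.
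\end{proof}

\section{Auxiliary results}

The aim of this section is the weighted count in Proposition \ref{weighted}. We start with some numerical inequalities, for which we note that $2.884<\lambda<2.885$ and $2.2439<\alpha<2.244$.

\begin{lemma}\label{numbers}
Let $q=p^f$ be a prime power.
\begin{enumerate}
\item $\lambda\, m!\leq\lambda^m$ for $2\leq m\leq4$, and $m^\gamma\leq\lambda^m$ for $m\geq5$.
\item $\lambda f(q-1)\leq q^\alpha$.
\item If $s\geq2$, every prime divisor of $s$ divides $q-1$, and $(q,s)\neq(3,2)$, then $f(q-1)s^{2\gamma}\leq q^{\alpha s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first part is immediate. For the second, $5^\gamma<186<\lambda^5$, and $(\log m)/m$ decreases for $m\geq5$.

(2) Since $f\leq q/2$, it suffices to show that $\frac\lambda2(1-\frac1q)\leq q^{\alpha-2}$. For $q\leq4$ the left side is less than $1.1<2^{\alpha-2}$. For $q\geq5$ it is less than $1.45<5^{\alpha-2}$.

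(3) We use $2^{2\gamma}<90$, $3^{2\gamma}<1247$ and $f(q-1)\leq q^2$. Let $s=2$, so that $q$ is odd. For $q=5$ we have $4\cdot90<5^{2\alpha}$, and for $q\geq7$ we have $90<q^{2\alpha-2}$. For integers $s\geq3$ the quotient $q^{\alpha s}/s^{2\gamma}$ increases with $s$, because $(4/3)^{2\gamma}<7<3^\alpha$. If $q=3$, then $s\geq4$, and $2\cdot90^2<138^2<3^{4\alpha}$. If $q=4$, then $6\cdot1247<2^{13}<4^{3\alpha}$. If $q\geq5$, then $1247<q^{3\alpha-2}$.
\end{proof}

\begin{lemma}\label{maximal}
Let $G$ be a finite group generated by $d$ elements. Let $K$ be a maximal subgroup of index $m$, and put $T_K=G/\core_G(K)$.
\begin{enumerate}
\item If $B=\soc(T_K)$ is abelian, then $B$ is an irreducible $G$-module of order $m$ and $\pi(T_K)=\pi(B)$. A given module arises from at most $m^d$ subgroups $K$.
\item Otherwise $\Rad(T_K)=1$, $\pi(T_K)\leq m$, and $\core_G(K)$ is the intersection of the centralizers of one or two nonabelian chief factors. A given core arises from at most $m^b$ subgroups $K$ of index $m$.
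\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $G$ acts on the cosets of $K$ as a group of affine transformations of $B$, and $T_K/B\cong G/C_G(B)$. The subgroup $K$ is the zero set of a derivation $G\to B$, and a derivation is determined by its values on the generators. In case (2), the socle of the primitive group $T_K$ is transitive, has trivial centralizer, and is the product of at most two minimal normal subgroups. Apply Lemma \ref{degree} and (C4).
\end{proof}

\begin{lemma}\label{induced}
Let $V$ be an irreducible $G$-module, induced from a module $W$ for a maximal subgroup $K$ of index $m$. Then one of the following holds.
\begin{enumerate}
\item $\mu(V)\leq\mu(T_K)\,(\mu(W)/\lambda)^m$.
\item $\mu(V)\leq\mu(W)^m$, and $K$ contains the stabilizer in $G$ of a simple direct factor of a nonabelian chief factor of $G/C_G(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=G/C_G(V)$. Write $V=W_1\oplus\dots\oplus W_m$ with $W_1=W$, and let $H_0$ be the kernel of the action of $H$ on the set of summands, so that $H/H_0\cong T_K$. For $P\in\cS(H)$ with $P\leq H_0$, let $\sigma(P)\geq1$ be the number of summands on which $P$ acts nontrivially. Such a subgroup $P$ is subnormal in the stabilizer of each $W_i$. Applying Lemma \ref{heads}(2) to $H\to T_K$, and to the action of each stabilizer on its summand, we get
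\begin{equation}\label{support}
\prod_{P\not\leq H_0}l(P)\leq\pi(T_K),\qquad
\prod_{P\leq H_0}l(P)^{\sigma(P)}\leq\pi(W)^m.
\end{equation}

Suppose that $\sigma(P)\geq2$ for all $P\leq H_0$. Then $\pi(V)\leq\pi(T_K)\pi(W)^{m/2}$. Since $\pi(W)=1$ or $\pi(W)\geq5$, we have $1\leq\pi(W)^{\alpha/2}\leq\mu(W)/\lambda$. So both $\lambda$ and $\pi(V)^\alpha$ are at most $\mu(T_K)(\mu(W)/\lambda)^m$, and (1) holds.

Otherwise, by conjugation, for each $i$ there is $P_i\in\cS(H)$ which lies in $H_0$ and acts nontrivially only on $W_i$. Then $N_H(P_i)$ stabilizes $W_i$. By Lemma \ref{heads}(1), every member of $\cS(H)$ normalizes all the $P_i$, and so lies in $H_0$. Now (\ref{support}) gives $\pi(V)\leq\pi(W)^m$. Finally, $N_H(P_1)$ is the stabilizer of a simple factor of the socle of $H/\Rad(H)$, and its preimage lies in $K$. Thus (2) holds.
\end{proof}

\begin{prop}\label{weighted}
There is an absolute constant $c$ with the following property. Let $G$ be a finite group which can be generated by $d$ elements. Let $\Lambda\geq2$ be an integer such that every subgroup of $G$ has fewer than $\Lambda$ nonabelian composition factors, and put $\Delta=2\log\Lambda$. Then, for every prime power $n=p^k$,
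$$\sum_{|V|=n}\mu(V)^d\leq n^{\alpha d+c}\,k^\Delta,$$
where $V$ runs over the isomorphism classes of irreducible $G$-modules of order $n$.
\end{prop}

\begin{proof}
We argue by induction on $n$, for all $G$ and $d$ at once. The constant $c>0$ will be chosen at the end, and none of the implied constants depends on it. We shall use the inequality $h\leq3^{h/3}$, valid for all positive integers $h$. The sum splits into two parts.

\smallskip
a) \emph{Imprimitive modules.} Such a module is induced from an irreducible module $W$ for a maximal subgroup $K$, whose index $m$ divides $k$. Put $w=|W|=n^{1/m}$. We have $w\geq3$, since otherwise $W$ would be trivial and the induced module reducible. Hence $m\leq n^{1/3}$ and $mw\leq n^{5/6}$. Fix $m$. By Schreier's bound, $K$ can be generated by $md$ elements, so by induction
\begin{equation}\label{bottom}
\sum_{|W|=w}\mu(W)^{md}\leq n^{\alpha d}\,w^c\,(k/m)^\Delta.
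\end{equation}

We claim that, summing over the maximal subgroups of index $m$,
\begin{equation}\label{top}
\sum_K\mu(T_K)^d\leq2\lambda^{md}\,m^{c+b+\Delta}.
\end{equation}
If $m\leq4$, there are at most $(m!)^d$ terms, each equal to $\lambda^d$, and we apply Lemma \ref{numbers}(1). Let $m\geq5$. By Lemma \ref{maximal}(1) and induction, the subgroups $K$ with $\soc(T_K)$ abelian contribute at most $m^d\cdot m^{\alpha d+c+\Delta}$. By Lemma \ref{maximal}(2), the others contribute at most $\Lambda^2m^b m^{\alpha d}$. Since $\Lambda^2\leq m^\Delta$ and $m^\gamma\leq\lambda^m$, the claim follows.

By (\ref{bottom}) and (\ref{top}), the modules that satisfy Lemma \ref{induced}(1) contribute at most $2m^b n^{\alpha d}(mw)^ck^\Delta$.

For a module satisfying Lemma \ref{induced}(2), $K$ contains the stabilizer $K_0$ of a simple factor of a nonabelian chief factor. By the Jordan--H\"older theorem there are fewer than $\Lambda$ possibilities for $K_0$. The index $h=|G:K_0|$ is the number of simple factors of that chief factor, so $h\leq\log|\GL(V)|\leq(\log n)^2$. Every subgroup containing $K_0$ is generated by $K_0$ and at most $\log h$ of its cosets, so there are at most $h^{\log h}\leq2^{O(\vartheta^2)}$ such subgroups. As $\Lambda\leq m^\Delta$, it follows from (\ref{bottom}) that these modules contribute at most $n^{\alpha d+O(1)}w^ck^\Delta$.

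Summing over $m$, we find that the imprimitive modules contribute at most
\begin{equation}\label{imprimtotal}
n^{\alpha d+5c/6+O(1)}\,k^\Delta.
\end{equation}

\smallskip
b) \emph{Primitive modules.} Fix $q=p^f$, $s$ and $j$ with $k=fsj$, and put $y=(q^j-1)/(q-1)$. Let $\Sigma$ be the contribution of the modules whose type has the form $(q,s,j,U)$. We estimate it by means of Proposition \ref{primitive} and Lemma \ref{structure}(5), noting that $\Lambda^{\log j}\leq j^\Delta$.

Suppose first that $s=1$. Then $U$ is trivial and $\mu(V)\leq\max\{\lambda,y^\alpha\}$. By Lemma \ref{numbers}(2), $f(q-1)\lambda\leq n^\alpha$. Since $f\leq q-1$, we also have $f(q-1)y^\alpha\leq((q-1)y)^\alpha\leq n^\alpha$. Hence $\Sigma\leq n^{\alpha d+O(1)}j^\Delta$.

Now let $s\geq2$. Then $q\geq3$, so $s^2\leq n^{2/3}$. Moreover $y\leq(q+1)^{j-1}\leq q^{s(j-1)}$, that is,
\begin{equation}\label{ybound}
q^sy\leq n.
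\end{equation}
If $(q,s)=(3,2)$, then $G$ acts on $U$ through the soluble group $\GL(2,2)$. So there are at most $6^d$ choices for $U$, and $\mu(V)\leq\lambda y^\alpha$. As $48\lambda=9^\alpha$, we deduce from (\ref{ybound}) that
$$\Sigma\leq n^{O(1)}j^\Delta\,(8\cdot6\cdot\lambda y^\alpha)^d\leq n^{\alpha d+O(1)}j^\Delta.$$

In the remaining cases we use $\mu(V)\leq y^\alpha\prod_i\mu(U_i)$. The orders $u_i=|U_i|$ form a factorization of $s^2$, and there are at most $s^4$ such factorizations. Each $u_i$ has the form $r^{2h}$ with $r$ prime, so the dimension of $U_i$ is $2h\leq r^h=\sqrt{u_i}$. Since $u_i<n$, induction gives
$$\sum_U\prod_i\mu(U_i)^d\leq\sum_{(u_i)}\prod_iu_i^{\alpha d+c+\Delta/2}\leq s^{2\alpha d+2c+\Delta+4}.$$
By Lemma \ref{numbers}(3) and (\ref{ybound}), it follows that
$$\Sigma\leq n^{O(1)}s^{2c}(sj)^\Delta\big(f(q-1)s^{2\gamma}y^\alpha\big)^d\leq n^{\alpha d+2c/3+O(1)}\,k^\Delta.$$
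There are at most $k^2$ triples $(q,s,j)$, so the contribution of the primitive modules is also bounded by (\ref{imprimtotal}).

\smallskip
Thus the whole sum is at most $n^{\alpha d+5c/6+c_0}k^\Delta$, for a positive absolute constant $c_0$ which does not depend on $c$. The choice $c=6c_0$ completes the induction.
\end{proof}

\section{Proof of Theorem \ref{count}}

Let $V$ be an irreducible $G$-module of order $n=p^k$. Proposition \ref{weighted} applies to $G$ with some fixed $\Lambda$ and with arbitrarily large values of $d$. Taking $d$-th roots and letting $d$ tend to infinity, we see that $\pi(V)\leq n$.

Let $N(V)$ be the preimage in $G$ of $\Rad(G/C_G(V))$. Then $G/N(V)$ has trivial soluble radical and order at most $n^{\log n}$, and $\pi(G/N(V))=\pi(V)$. Fix a normal subgroup $N$ which arises in this way, and put $x=\pi(G/N)$. Every $V$ with $N(V)=N$ is a module for $G/N^{(\infty)}$. A subgroup of this group has at most $\log|G:N|\leq(\log n)^2$ nonabelian composition factors. So we may apply Proposition \ref{weighted} to $G/N^{(\infty)}$ with $\Lambda=\lfloor(\log n)^2\rfloor+1$, and then $k^\Delta\leq2^{O(\vartheta^2)}$. Since $\mu(V)\geq x^\alpha$, the number of modules $V$ of order $n$ with $N(V)=N$ is at most
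$$(n/x)^{\alpha d}\,n^{O(1)}.$$
Lemma \ref{tops} now yields
$$r_n(G)\leq n^{O(1)}\sum_{1\leq x\leq n}x^{\rho(G)}(n/x)^{\alpha d}\leq n^{\max\{\alpha d,\,\rho(G)\}+O(1)}.$$
Finally, by Lemmas \ref{maximal} and \ref{tops},
$$m_n(G)\leq n^d\,r_n(G)+n^b\sum_{1\leq x\leq n}x^{\rho(G)+a+2}\leq n^{d+\max\{\alpha d,\,\rho(G)\}+O(1)}.$$
This proves Theorem \ref{count}. \qed

\section{Proof of Theorem \ref{main}}

For $G\neq1$ put $\mathcal M(G)=\max_n\log m_n(G)/\log n$. By results of Lubotzky \cite{lub} and of Lucchini and Moscatiello \cite{lm},
\begin{equation}\label{compare}
\nu(G)=\mathcal M(G)+O(1),\qquad e(G)=\mathcal M(G)+O(1).
\end{equation}
So part (1) follows from Theorem \ref{count}. For part (2) we use the following construction.

\begin{lemma}\label{examples}
Let $E$ be a free group of rank $d\geq2$, and let $V_1,\dots,V_r$ be pairwise nonisomorphic nontrivial irreducible $E$-modules of order $n$. Put $H_i=E/C_E(V_i)$ and assume that $\HH^1(H_i,V_i)=0$ for all $i$. Then $E$ has a finite quotient $G$ with $m_n(G)\geq rn^{d-2}$, which has an abelian normal subgroup with quotient $E/\bigcap_iC_E(V_i)$.
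\end{lemma}

\begin{proof}
There are $n^d-n$ derivations $E\to V_i$ which are not inner. Each defines a homomorphism $E\to V_i\rtimes H_i$, which is surjective because $V_i$ is irreducible and all its complements are conjugate. The zero set of the derivation is therefore a maximal subgroup of index $n$. This subgroup determines the primitive action, hence the module $V_i$. It also determines the derivation up to an automorphism of the module, and there are fewer than $n$ such automorphisms. We thus obtain at least $r(n^{d-1}-1)\geq rn^{d-2}$ maximal subgroups. Take for $G$ the quotient of $E$ by the intersection of their cores.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By (\ref{compare}), it suffices to find two groups $G$ with $d(G)\leq d$ and $\rho(G)\leq\rho$, one with $\mathcal M(G)\geq d+\rho-O(1)$ and one with $\mathcal M(G)\geq\gamma d-O(1)$.

Let $S=\SL(k,2)$ with $k$ large, and put $n=2^k$ and $r=\lfloor(n-1)^\rho\rfloor$. Then $l(S)=n-1$, and the natural module has trivial first cohomology \cite{bell}. Two random elements generate $S$ with probability tending to $1$ as $k\to\infty$ \cite{kalu}, and $|\Out S|=2$. For large $k$ there are therefore more than $|S|/4\geq r$ orbits of $\Aut S$ on generating pairs, and so $S^r$ is generated by two elements \cite{hall}. Apply Lemma \ref{examples} to the natural modules of the $r$ factors. The resulting group satisfies $\rho(G)=\log r/\log(n-1)\leq\rho$. For large $k$ we have $r\geq n^{\rho-1}$, and hence $\mathcal M(G)\geq d+\rho-3$.

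The second group is soluble. Its existence follows from \cite{lmm}, but there is also a short direct argument. We may assume that $d$ is large. Let $h$ be the least integer with $4^h\geq d$, and consider
$$H=\GL(2,3)\wr\Sym(4)\wr\dots\wr\Sym(4),$$
with $h$ factors $\Sym(4)$. This group acts irreducibly on a space $V$ of order $n=9^{4^h}$, and $|H|=n^\alpha/\lambda$. By the theorem of P\'alfy and Wolf, $H$ is a maximal soluble subgroup of $\GL(V)$, so it is self-normalizing. Since $-1\in H$, we have $\HH^1(H,V)=0$.

As $d(H)\leq2h+2$, part (1) gives $\nu(H)\leq d$ for large $d$. Hence the free group of rank $d$ has at least $|H|^d/3$ epimorphisms onto $H$. Two of them define isomorphic modules only if they are conjugate under $H$. Since $3\lambda^{d-1}\leq n$, we obtain at least $|H|^{d-1}/3\geq n^{\alpha(d-1)-1}$ pairwise nonisomorphic modules. Lemma \ref{examples} now gives a soluble group $G$ with $\mathcal M(G)\geq\gamma d-\alpha-3$.
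\end{proof}

\end{document}
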